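\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3.3cm,vmargin=3.1cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\adv}{adv}

\title{\Large\bf A short proof of the lower bound for the exists-equal and
sparse set disjointness problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the exists-equal problem two players hold vectors in $[t]^n$ and have to
find out if the vectors agree in some coordinate. Sa\u{g}lam and Tardos proved
that for $t=4n$ and every $r\le\log^*n$, an $r$-round randomized protocol with
error $1/3$ must send a message of $\Omega(n\log^{(r)}n)$ bits. This is tight,
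and it also settles the $r$-round complexity of sparse set disjointness.

We give a short, self-contained proof of their theorem in its full range. We
study how well a protocol can tell a pair of inputs with a planted match from
a uniform pair. One round is eliminated by treating blocks of coordinates as
single letters and letting the first player choose her best input among those
with a fixed first message. A Chernoff-type computation bounds the loss. The
proof needs no isoperimetric inequality, no information theory and no error
amplification.
\end{abstract}

\section{Introduction}

Alice holds an input $x$, Bob holds an input $y$, and they wish to evaluate a
Boolean function of the pair. An {\em $r$-round} protocol consists of at most
$r$ messages, sent alternately, after which the recipient of the last message
announces the answer. In a $0$-round protocol one designated player answers
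from his or her input alone. A {\em randomized} protocol may use shared coins,
and its error is measured on the worst input. We are interested in how the
length of the longest message depends on $r$.

\subsection{Sparse set disjointness}

Here the inputs are two sets of size at most $n$, and the question is whether
they meet. With unrestricted interaction the randomized complexity is
$\Theta(n)$, by the lower bound of Kalyanasundaram and Schnitger \cite{KS}
(see also Razborov \cite{Razborov}) and the protocol of H\aa stad and
Wigderson \cite{HW}. Sa\u{g}lam and Tardos \cite{ST} showed that for
$r\le\log^*n$ the $r$-round complexity is $\Theta(n\log^{(r)}n)$. Their upper
bound is a short argument. The lower bound is the main theorem of their paper
and the subject of this one.

\subsection{The exists-equal problem}

For $x,y\in[t]^n$ let $\EE_n^t(x,y)=1$ if $x_i=y_i$ for some $i$, and
$\EE_n^t(x,y)=0$ otherwise. Encoding $x$ as $\{(i,x_i)\mid i\in[n]\}$ turns
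this into a case of sparse set disjointness. The lower bound of \cite{ST}
already holds for $\EE_n^{4n}$ with error $1/3$. It applies to the longest
single message, and its constant does not depend on $r$. We prove this
statement, with all of these features, as Theorem~\ref{thm:main}.

\subsection{Lower bound techniques}

Like the original proof, ours is by round elimination. In \cite{ST} a smaller
instance is embedded by repeating each of its coordinates many times. Alice
then moves to an input that has a prescribed first message and retains a few
of the copies. We keep this plan. The hard part in \cite{ST} is to show that
the new pair of inputs is distributed well enough for the protocol to remain
correct. This takes an isoperimetric inequality proved by compression, several
entropy estimates, a guess of the number of matches, and amplification in
every step.

We avoid this part by never asking how the new input is distributed. The
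quantity we follow is the {\em advantage} of a protocol in detecting one
planted match, and Alice simply moves to the input that maximizes the
advantage. We need only one property of this maximum, namely that it is a
Lipschitz function of her input in the smaller instance. As the advantage
makes sense over any alphabet, the embedding also becomes trivial: a block of
$k$ coordinates is one letter of the smaller instance.

The logarithms come from Lemma~\ref{lem:conc}. A bounded function of a block
cannot correlate well with many of its $k$ coordinates. The sum of its
one-coordinate averages therefore has bounded variance and Poisson-type tails.
This pays for a union bound over all first messages, as long as they have at
most a small constant times $\log k$ bits per coordinate.

\subsection{Related work}

Round elimination was formalized by Miltersen et al.\ \cite{MNSW}. Brody et
al.\ \cite{BCRVW} eliminate rounds for the gap Hamming problem by moving
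Alice's input into a set with a fixed first message, using concentration of
measure and adding up the losses. Our argument has the same outline.

Besides \cite{ST} (see also the thesis \cite{Saglam}), the closest work is a
preprint of Woodruff and Yaroslavtsev \cite{WY}, which argues for the same
tradeoff for total communication. It moves Alice's input to a nearest
neighbor, and relies on an isoperimetric theorem of Harper for Hamming graphs,
a lemma on the error at each number of matches, amplification, and a separate
one-round bound. Brody et al.\ \cite{BCKWY} obtain the tradeoff through
information complexity when the error is polynomially small. Huang et al.\
\cite{HPZZ} prove an $\Omega(En^{1/r})$ bound for error $2^{-E}$. Neither of
these two results gives the theorem for constant error.

Comparing inputs with and without a planted intersection is standard for
disjointness \cite{Razborov}. The ingredients of Lemma~\ref{lem:conc} are
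classical too: the first level of Hoeffding's orthogonal decomposition
\cite{Hoeffding}, the exponential estimate behind Bennett's inequality
\cite{Bennett}, and the method of bounded differences \cite{McDiarmid}. We
prove what we need from them. To our knowledge, what is new is the reduction
in Lemma~\ref{lem:roundel} and its analysis by these tools.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm and $\log^{(r)}$
for its $r$-fold iterate, with $\log^{(0)}n=n$. As in \cite{ST}, $\log^*n$ is
the least $r$ with $\log^{(r)}n<2$. An {\em alphabet} $\Sigma$ is a finite
nonempty set. Unless another distribution is named, expectations are over
independent uniform arguments, and $\E F$ is the mean of the function $F$.

A {\em planted partner} of $x\in\Sigma^n$ is the random vector $y\in\Sigma^n$
obtained as follows: pick $i\in[n]$ uniformly, put $y_i=x_i$, and fill in the
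other coordinates uniformly and independently.

\subsection{Structure of the paper}

Section~\ref{sec:conc} contains the concentration inequality. In
Section~\ref{sec:lower} we derive the round elimination lemma from it and
prove the theorem. Section~\ref{sec:disc} has some closing comments.

\section{A concentration inequality on the discrete grid}
\label{sec:conc}

We view $x\in\Sigma^{mk}$ as a sequence of $m$ {\em blocks}
$x^1,\dots,x^m\in\Sigma^k$. A real function $F$ on $(\Sigma^k)^m$ is {\em
$\theta$-Lipschitz} if replacing any one block changes its value by at most
$\theta$. Define
\[
TF(x)=\E\bigl[F(Z^1,\dots,Z^m)\bigr],
\]
where the $Z^j\in\Sigma^k$ are independent and $Z^j$ is a planted partner of
$x^j$. In words, $T$ keeps one random coordinate of each block and resamples
the rest. The operator $T$ is linear and monotone, and it fixes constants.

\begin{lemma}\label{lem:conc}
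Let $m,k\ge1$ and $0<\theta\le1$. If $F:(\Sigma^k)^m\to\mathbb R$ is
$\theta$-Lipschitz and $\E F=0$, then
\[
\E_x\Bigl[(2k)^{k\,TF(x)}\Bigr]\le 2^{\theta^2mk}.
\]
\end{lemma}

\begin{proof}
First let $m=1$. Then $F$ has mean zero and takes values in an interval of
length $\theta$, so $|F|\le1$ and $\E F^2\le\theta^2/4$. For $i\in[k]$ and
$a\in\Sigma$ put $f_i(a)=\E_z[F(z)\mid z_i=a]$. We have $|f_i|\le1$,
$\E f_i=0$ and $k\,TF(x)=\sum_if_i(x_i)$. The variables $f_i(x_i)$ are
independent and $\E_x[F(x)f_i(x_i)]=\E f_i^2$, hence
\[
0\le\E_x\Bigl[\Bigl(F(x)-\sum_if_i(x_i)\Bigr)^2\Bigr]
=\E F^2-\sum_i\E f_i^2 .
\]
Thus $\sum_i\E f_i^2\le\theta^2/4$. For $|u|\le1$ the exponential series gives
$(2k)^u\le1+u\ln(2k)+2ku^2$. Therefore
\[
\E_x\Bigl[(2k)^{k\,TF(x)}\Bigr]
=\prod_i\E_a\Bigl[(2k)^{f_i(a)}\Bigr]
\le\prod_i\bigl(1+2k\E f_i^2\bigr)
\le e^{\theta^2k/2}\le2^{\theta^2k}.
\]

For $m>1$ we use induction. Write $x=(x',x'')$, where $x''$ is the last block,
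and let $Z'$ consist of independent planted partners of the blocks of $x'$.
Put
\[
G(z')=\E_{z''}[F(z',z'')],\qquad
H_{x'}(z'')=\E_{Z'}[F(Z',z'')]-TG(x').
\]
Both functions are $\theta$-Lipschitz with mean zero, $G$ on $m-1$ blocks and
$H_{x'}$ on one block, and $TF(x)=TG(x')+TH_{x'}(x'')$. Now average
$(2k)^{k\,TF(x)}$ over $x''$ using the case $m=1$, and then over $x'$ using
the inductive hypothesis. The result is at most
$2^{\theta^2k}\cdot2^{\theta^2(m-1)k}$.
\end{proof}

\section{Lower bound for multiple round protocols}
\label{sec:lower}

Our goal is the following statement, which for $t=4n$ is Theorem~4 of
\cite{ST}.

\begin{theorem}[Sa\u{g}lam and Tardos]\label{thm:main}
Let $1\le r\le\log^*n$ and $t\ge4n$. Every $r$-round randomized protocol for
$\EE_n^t$ with error at most $1/3$ has a message of length at least
$2^{-19}\,n\log^{(r)}n$.
\end{theorem}

\subsection{The planted problem}

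The {\em planted distribution} on $\Sigma^n\times\Sigma^n$ is that of a
uniform $x$ together with a planted partner $y$ of $x$. Equivalently, we pick
$i\in[n]$ uniformly and then a uniform pair with $x_i=y_i$. So the
distribution is symmetric in the players and both its marginals are uniform.
For a deterministic protocol $Q$ with output $Q(x,y)\in\{0,1\}$ let
\[
\adv(Q)=\Pr_{\text{planted}}[Q(x,y)=1]-\Pr_{\text{uniform}}[Q(x,y)=1].
\]

Fix an integer $c\ge0$. Let $\Delta_r(n)$ be the supremum of $\adv(Q)$ over
{\em all alphabets} $\Sigma$ and all deterministic $r$-round protocols $Q$ on
$\Sigma^n\times\Sigma^n$ whose messages have at most $c$ bits. Either player
may start. Since the marginals are uniform, $\Delta_0(n)=0$.

\subsection{The round elimination lemma}

\begin{lemma}\label{lem:roundel}
Let $r,m,k\ge1$ be integers, $n=mk$ and $0<\theta\le1$. Then
\[
\Delta_r(n)\le\Delta_{r-1}(m)
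+\frac1{\log(2k)}\Bigl(\frac{2c}{\theta n}+\theta\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\delta=\Delta_{r-1}(m)$ and let $Q$ be a protocol as in the definition
of $\Delta_r(n)$. By symmetry we may assume that Alice starts. Let $w(x)$ be
her first message on input $x$. It takes at most $2^{c+1}-1\le4^c$ values. For
$x,z\in\Sigma^n=(\Sigma^k)^m$ and each of these values $w$, define
\begin{align*}
g_x(z)&=\frac1m\sum_{j=1}^m\E_y\bigl[Q(x,y)\mid y^j=z^j\bigr]-\E_y[Q(x,y)],\\
F_w(z)&=\max\{g_x(z)\mid w(x)=w\}.
\end{align*}
The block $z^j$ enters only the $j$th term of the sum, and that term lies in
$[0,1]$. So each $g_x$ is $(1/m)$-Lipschitz, and hence so is each $F_w$. We
make two observations about these functions.

The first is that for every $w$,
\begin{equation}\label{eq:small}
\E F_w\le\delta .
\end{equation}
Indeed, consider the following protocol for vectors $z,y$ of length $m$ over
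the alphabet $\Sigma^k$. Alice picks an $x=x(z)$ attaining the maximum in
$F_w(z)$, and the players run $Q$ on $(x,y)$. Bob knows that the first message
is $w$, so they skip it. This is an $(r-1)$-round protocol with messages of at
most $c$ bits, and its advantage is $\E_z[g_{x(z)}(z)]=\E F_w$.

The second is that
\begin{equation}\label{eq:large}
\adv(Q)=\E_x\bigl[(Tg_x)(x)\bigr]\le\E_x\bigl[TF_{w(x)}(x)\bigr].
\end{equation}
To see the equality, form $Z$ from $x$ as in the definition of $T$, pick
$j\in[m]$ uniformly, and pick a uniform $y$ with $y^j=Z^j$. Then $y$ copies
$x$ at a uniform coordinate of a uniform block and is uniform elsewhere. In
other words, $y$ is a planted partner of $x$. The inequality holds because
$g_x\le F_{w(x)}$ pointwise.

Now apply Lemma~\ref{lem:conc} to $\theta m(F_w-\E F_w)$. Together with
\eqref{eq:small} this gives
$\E_x[(2k)^{\theta n(TF_w(x)-\delta)}]\le2^{\theta^2n}$ for every $w$. By
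\eqref{eq:large} and Jensen's inequality,
\begin{align*}
(2k)^{\theta n(\adv(Q)-\delta)}
&\le\E_x\Bigl[(2k)^{\theta n(TF_{w(x)}(x)-\delta)}\Bigr]\\
&\le\sum_w\E_x\Bigl[(2k)^{\theta n(TF_w(x)-\delta)}\Bigr]
\le2^{2c+\theta^2n}.
\end{align*}
Taking logarithms proves the lemma.
\end{proof}

It remains to choose the block sizes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell_j=\log^{(j)}n$ for $0\le j\le r$. We have $\ell_r\ge1$ because
$r\le\log^*n$. We also have $\ell_j\le\frac23\ell_{j-1}$, because
$\log u\le\frac23u$ for all $u>0$. Let $n_j$ be the largest power of two not
exceeding $n\sqrt{\ell_r/\ell_j}$. Then $1\le n_0\le\dots\le n_r\le n$, and
the integers $k_j=n_j/n_{j-1}$ satisfy
\[
\log(2k_j)\ge\log\sqrt{\ell_{j-1}/\ell_j}
=\tfrac12(\ell_j-\log\ell_j)\ge\ell_j/6 .
\]

Suppose a protocol as in the theorem has messages of at most $c$ bits. Use it
on vectors of length $n_r$, with Alice padding her vector by $1$'s and Bob
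padding his by $2$'s. A planted pair always has a match, so it is accepted
with probability at least $2/3$. A uniform pair has a match with probability
at most $n_r/t\le1/4$, so it is accepted with probability at most
$\frac14+\frac34\cdot\frac13=\frac12$. Some fixing of the coins therefore has
advantage at least $1/6$, and so $\Delta_r(n_r)\ge1/6$.

On the other hand, apply Lemma~\ref{lem:roundel} with $n_j=n_{j-1}k_j$ for
$j=r,\dots,1$. As $\Delta_0(n_0)=0$ and $n_j\ge\frac n2\sqrt{\ell_r/\ell_j}$,
we get
\begin{align*}
\frac16\le\Delta_r(n_r)
&\le\sum_{j=1}^r\frac6{\ell_j}\Bigl(\frac{2c}{\theta n_j}+\theta\Bigr)\\
&\le\frac{24c}{\theta n\ell_r}\sum_{j=1}^r\sqrt{\frac{\ell_r}{\ell_j}}
+6\theta\sum_{j=1}^r\frac1{\ell_j}
\le\frac{144c}{\theta n\ell_r}+18\theta .
\end{align*}
In the last step we used $1/\ell_j\le\ell_r/\ell_j\le(2/3)^{r-j}$, which
bounds the two sums by $6$ and $3$. Setting $\theta=1/216$ yields
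$c\ge n\ell_r/(12\cdot144\cdot216)\ge2^{-19}n\ell_r$.
\end{proof}

\begin{corollary}
The bound of Theorem~\ref{thm:main} also holds for the disjointness of
$n$-element subsets of a universe of size at least $4n^2$. For both problems,
a protocol with error $1/3$ and messages of $O(n)$ bits needs $\log^*n-O(1)$
rounds.
\end{corollary}

\begin{proof}
The first claim follows from the encoding $x\mapsto\{(i,x_i)\mid i\in[n]\}$.
For the second, if $r\le\log^*n$ then the theorem forces $\log^{(r)}n=O(1)$.
\end{proof}

\begin{remark}
The proof covers every $t=\Omega(n)$ as well. Suppose $t\ge4\beta n$ with
$n^{-1/2}\le\beta\le1$, and let $n_j$ be the largest power of two not
exceeding $\beta n\sqrt{\ell_r/\ell_j}$. We still have $n_0\ge1$ and
$n_r/t\le1/4$, and the same calculation gives
$c\ge2^{-19}\beta n\log^{(r)}n$.
\end{remark}

\section{Discussion}
\label{sec:disc}

Both ends of the range of $r$ are handled by the same lemma. For one round it
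is enough to take a single block: $m=1$ and $\theta=1$ give
$\Delta_1(n)\le(2c/n+1)/\log(2n)$. When $r$ is close to $\log^*n$, the first
few blocks have constant size, possibly $1$. The free parameter $\theta$ keeps
the loss in these steps small, and the losses of all steps are dominated by a
geometric series. This is why the constant is independent of $r$. We made no
attempt to optimize it.

The size of the alphabet matters only at the very end, where it ensures that a
uniform pair usually has no match. For $t$ much smaller than $n$ this fails,
and our proof does not give the $\Omega(n\log^{(r)}t)$ bound that Sa\u{g}lam
and Tardos mention as an extension of their method. It also says nothing about
their isoperimetric conjecture \cite[Conjecture~1]{ST}, except that the lower
bound can do without it and without the approximate version they prove.

\end{document}
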